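\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=cyan,linkcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Alg}{\textup{-}\mathbf{Alg}}
\newcommand{\adj}{\dashv}
\newcommand{\iso}{\cong}
\newcommand{\tto}{\Rightarrow}

\title[The adjoint functor theorem by cancellation]{The adjoint functor theorem\\for lax-idempotent pseudomonads, by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adjoint functor theorem, lax-idempotent pseudomonad, KZ-doctrine, admissibility, pseudodistributive law}
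\subjclass[2020]{18D70, 18C15, 18A40, 18N10}

\begin{document}

\begin{abstract}
Let $R$ and $I$ be lax-idempotent pseudomonads, with $R$ distributing over $I$ and $I$ locally fully faithful. Arkor, Di Liberti, and Loregian proved that a 1-cell between $R$-pseudoalgebras is $I$-admissible exactly when it is $IR$-admissible and $R$-cocontinuous. We give a short proof, in which each of the three implications comes from cancelling one factor from an isomorphism of 1-cells. Neither left extensions nor Walker's theory of admissibility for pseudodistributive laws is needed. The same argument characterises $I$-admissibility when $I$ is not locally fully faithful.
\end{abstract}

\maketitle

\section{Introduction}

A functor between cocomplete categories has a right adjoint when it preserves colimits and satisfies a size condition. Arkor, Di Liberti, and Loregian~\cite{ADL} showed that many results of this shape are instances of one theorem about two lax-idempotent pseudomonads on a 2-category. Their proof draws on Walker's analysis of admissibility in the presence of a pseudodistributive law~\cite{Wal19}. The purpose of this note is to prove their theorem from elementary properties of adjunctions (Theorem~\ref{main}).

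The argument has two advantages.
\begin{enumerate}
\item It is short and direct. It consists of a cancellation lemma and three steps of a few lines each, in which no equation between 2-cells has to be checked. The one structural fact it needs, that the composite pseudomonad is again lax-idempotent, is already part of the setting of~\cite{ADL}. We prove the required form of this fact as well (Appendix~\ref{appendix}).
\item It gives slightly more. Local full faithfulness enters only in the last line, to reflect the invertibility of a single 2-cell, so we obtain a form of the theorem without that hypothesis.
\end{enumerate}

\subsection{The theorem and its existing proof}

In Freyd's adjoint functor theorem~\cite{Fre64}, the size condition is the existence of solution sets. Ulmer~\cite{Ulm71} gave a version in terms of small presheaves, and Tholen~\cite{Tho84} a version for other classes of colimits. In a 2-category, a class of colimits is replaced by a lax-idempotent pseudomonad $I$, and the size condition on a 1-cell $f$ by the \emph{$I$-admissibility} of Bunge and Funk~\cite{BF99}, which asks that $If$ have a right adjoint. The general result is~\cite[Theorem~2.16]{ADL}.

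\begin{theorem*}[Arkor--Di Liberti--Loregian]
Suppose that a lax-idempotent pseudomonad $R$ distributes over a locally fully faithful lax-idempotent pseudomonad $I$. For a 1-cell $f$ between $R$-pseudoalgebras, these conditions are equivalent.
\begin{enumerate}
\item $f$ is $I$-admissible.
\item $f$ is both $IR$-admissible and $R$-cocontinuous.
\end{enumerate}
\end{theorem*}

The original proof has three parts. That (1) implies $IR$-admissibility is deduced from Walker's result that $R$ preserves $I$-admissible 1-cells~\cite[Proposition~42]{Wal19}. That (1) implies $R$-cocontinuity is deduced from his study of the lifted pseudomonad~\cite[Proposition~54 and Remark~56]{Wal19}. These results allow $R$ to be an arbitrary pseudomonad, and belong to a substantial development based on left extensions. Finally, that (2) implies (1) follows from a lemma on composing adjoints, proved by constructing a unit and a counit and chasing two diagrams~\cite[Lemma~2.7]{ADL}.

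We know of no other proof of the full theorem. Abell\'an and Blom~\cite[Theorem~6.1]{AB26} have recently extended the case in which $I$ is the identity to $(\infty,2)$-categories, following~\cite{ADL}. In that case there is no pseudodistributive law to consider, and the two appeals to Walker's work do not arise.

\subsection{Adjointness and cancellation}

Write $T = IR$, and let $\iota$ and $\tau$ be the units of $I$ and $T$. A 1-cell $f$ between $R$-pseudoalgebras $(a,\alpha)$ and $(b,\beta)$ comes with a comparison 2-cell $\bar f \colon \beta \circ Rf \tto f \circ \alpha$, whose invertibility is $R$-cocontinuity. With no faithfulness assumption on $I$, we prove the following.

\begin{theorem*}[Theorem~\ref{main}]
The 1-cell $f$ is $I$-admissible if and only if it is $IR$-admissible and $I\bar f$ is invertible.
\end{theorem*}

The main new step is the passage from $I$-admissibility to $IR$-admissibility. Because $a$ is an $R$-pseudoalgebra, $\iota_a$ factors as $I\alpha \circ \tau_a$, and hence
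\[ T\iota_b \circ Tf \iso TIf \circ TI\alpha \circ T\tau_a. \]
If $If$ is a left adjoint, then so is each factor on the right. Because $b$ is an $R$-pseudoalgebra, $T\iota_b$ is readily seen to be fully faithful, and it may therefore be cancelled. In the other two steps we cancel $\iota_b$ and $I\alpha$ respectively. Those two steps are closer to existing arguments, which we credit in Remark~\ref{credit}.

\section{Cancellation, admissibility, and the adjoint functor theorem}

We work in a 2-category $\K$. A 1-cell $h$ is \emph{fully faithful} if every functor $\K(w,h)$ is fully faithful, and \emph{co-fully faithful} if every functor $\K(h,w)$ is. It \emph{inverts} a 2-cell $\theta$ if the whiskering $h\theta$ is invertible. These properties depend only on the isomorphism class of $h$.

A \emph{reflection} is an adjunction $\ell \adj r$ with invertible counit. In a reflection, $r$ is fully faithful, $\ell$ is co-fully faithful, and the unit becomes invertible when whiskered with either $\ell$ or $r$. Dually, a left adjoint with invertible unit is fully faithful. Adjunctions and reflections compose, and are preserved by pseudofunctors.

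The next three definitions are those of~\cite[\S2]{ADL}.

\begin{definition}
A pseudomonad $R$ with unit $\rho$ is \emph{lax-idempotent} if every $R$-pseudoalgebra $(a,\alpha)$ gives a reflection $\alpha \adj \rho_a$. A pseudomonad is \emph{locally fully faithful} if it acts fully faithfully on hom-categories.
\end{definition}

\begin{definition}
Let $R$ be a lax-idempotent pseudomonad and let $f \colon a \to b$ be a 1-cell.
\begin{enumerate}
\item We call $f$ \emph{$R$-admissible} if $Rf$ is a left adjoint.
\item Suppose that $(a,\alpha)$ and $(b,\beta)$ are $R$-pseudoalgebras, and let $\eta$ be the unit of $\alpha \adj \rho_a$. The mate of the pseudonaturality constraint of $\rho$ at $f$ is the 2-cell
\begin{equation}\label{comparison}
\bar f \colon\quad \beta \circ Rf \xRightarrow{(\beta \circ Rf)\eta} \beta \circ Rf \circ \rho_a \circ \alpha \iso \beta \circ \rho_b \circ f \circ \alpha \iso f \circ \alpha.
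\end{equation}
We call $f$ \emph{$R$-cocontinuous} if $\bar f$ is invertible, that is, if $f$ is a pseudomorphism.
\end{enumerate}
\end{definition}

\begin{definition}
Given lax-idempotent pseudomonads $R$ and $I$, we say that $R$ \emph{distributes over} $I$ if $I$ lifts, as a pseudomonad, to the 2-category $R\Alg$ of pseudoalgebras and pseudomorphisms.
\end{definition}

From now on, $R$ and $I$ are lax-idempotent pseudomonads with $R$ distributing over $I$, and $\iota$ and $\mu$ are the unit and multiplication of $I$. We use the lifting in two ways.
\begin{enumerate}
\item[(D1)] For each $R$-pseudoalgebra $(a,\alpha)$, the lifting provides an $R$-pseudoalgebra $(Ia,\tilde\alpha)$ for which $\iota_a$ is a pseudomorphism. In particular, $\tilde\alpha \circ R\iota_a \iso \iota_a \circ \alpha$.
\item[(D2)] The composite $T = IR$ is a pseudomonad with unit $\tau_x \iso I\rho_x \circ \iota_x$, and each $T\tau_x$ is left adjoint to the multiplication $m_x$, with invertible unit.
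\end{enumerate}
The adjunction in (D2) is the usual expression of the lax-idempotence of $T$~\cite{Koc95,Mar97}, which holds by~\cite[Theorem~11.7]{Mar99}. Proposition~\ref{string} constructs it directly.

Our only tool is the following familiar observation.

\begin{lemma}\label{cancellation}
Let $g \colon x \to y$ be a 1-cell.
\begin{enumerate}
\item If $j$ is fully faithful and $j \circ g \adj r$, then $g \adj r \circ j$.
\item If $e$ is co-fully faithful and $g \circ e \adj r$, then $g \adj e \circ r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $u \colon w \to x$ and $v \colon w \to y$. The 2-cells $gu \tto v$ are in bijection with the 2-cells $jgu \tto jv$, and so with the 2-cells $u \tto rjv$. These bijections are natural in $u$ and $v$ and commute with precomposition by 1-cells into $w$, so $g \adj rj$. Reversing both the 1-cells and the 2-cells of $\K$ takes left adjoints to left adjoints, and turns (1) into (2).
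\end{proof}

For the next three lemmas, fix $R$-pseudoalgebras $(a,\alpha)$ and $(b,\beta)$, and a 1-cell $f \colon a \to b$ of $\K$.

\begin{lemma}\label{up}
If $f$ is $I$-admissible, then it is $IR$-admissible.
\end{lemma}

\begin{proof}
Since $\alpha \circ \rho_a \iso 1$, we have $\iota_b \circ f \iso If \circ \iota_a \iso If \circ I\alpha \circ \tau_a$. Applying $T$ gives
\[ T\iota_b \circ Tf \iso TIf \circ TI\alpha \circ T\tau_a. \]
The right-hand side is a left adjoint, because $If$ and $\alpha$ are left adjoints, as is $T\tau_a$ by (D2). By Lemma~\ref{cancellation}(1), it remains to see that $T\iota_b$ is fully faithful. This follows from $TI\rho_b \circ T\iota_b \iso T\tau_b$: the 1-cell $T\tau_b$ is fully faithful by (D2), and so is $TI\rho_b$, being the right adjoint in the reflection $TI\beta \adj TI\rho_b$.
\end{proof}

\begin{lemma}\label{cocontinuity}
If $f$ is $I$-admissible, then $I\bar f$ is invertible.
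\end{lemma}

\begin{proof}
Let $If \adj r$. The 1-cells $\tilde\beta \circ RIf$ and $If \circ \tilde\alpha$ are isomorphic, since their right adjoints $Rr \circ \rho_{Ib}$ and $\rho_{Ia} \circ r$ are. Together with (D1) and the pseudonaturality of $\iota$, this gives
\[
\iota_b \circ \beta \circ Rf
\iso \tilde\beta \circ R\iota_b \circ Rf
\iso \tilde\beta \circ RIf \circ R\iota_a
\iso If \circ \tilde\alpha \circ R\iota_a
\iso If \circ \iota_a \circ \alpha.
\]
As $\alpha$ inverts $\eta$, so does $\iota_b \circ \beta \circ Rf$. By~\eqref{comparison}, this says that $\iota_b$ inverts $\bar f$. Hence $I\iota_b$ inverts $I\bar f$, and therefore so does $\mu_b \circ I\iota_b \iso 1$.
\end{proof}

\begin{lemma}\label{down}
If $f$ is $IR$-admissible and $I\bar f$ is invertible, then $f$ is $I$-admissible.
\end{lemma}

\begin{proof}
The invertible 2-cell $I\bar f$ gives
\[ If \circ I\alpha \iso I\beta \circ IRf, \]
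and the right-hand side is a left adjoint. Since $I\alpha \adj I\rho_a$ is a reflection, $I\alpha$ is co-fully faithful, so $If$ is a left adjoint by Lemma~\ref{cancellation}(2).
\end{proof}

The adjoint functor theorem is the conjunction of these three statements.

\begin{theorem}\label{main}
Suppose that a lax-idempotent pseudomonad $R$ distributes over a lax-idempotent pseudomonad $I$, and let $f$ be a 1-cell between $R$-pseudoalgebras.
\begin{enumerate}
\item $f$ is $I$-admissible if and only if it is $IR$-admissible and $I\bar f$ is invertible.
\item When $I$ is locally fully faithful, $f$ is $I$-admissible if and only if it is $IR$-admissible and $R$-cocontinuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{up}, \ref{cocontinuity}, and~\ref{down} give (1). Fully faithful functors reflect isomorphisms, so under the hypothesis of (2), $I\bar f$ is invertible exactly when $\bar f$ is.
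\end{proof}

\begin{remark}
Write $f^I$ and $f^{IR}$ for the right adjoints of $If$ and $IRf$. When $f$ is $I$-admissible, Lemma~\ref{cancellation} expresses each in terms of the other:
\[ f^I \iso I\alpha \circ f^{IR} \circ I\rho_b, \qquad\qquad f^{IR} \iso m_a \circ T(I\rho_a \circ f^I \circ \iota_b). \]
The first formula also appears in the proof of~\cite[Lemma~2.11]{ADL}.
\end{remark}

\begin{remark}\label{credit}
The idea of Lemma~\ref{down}, to transport an adjunction along the reflection $I\alpha \adj I\rho_a$, is that of~\cite[Lemma~2.11]{ADL}. When $e$ is the left adjoint of a reflection, Lemma~\ref{cancellation}(2) is essentially~\cite[Proposition~1.8]{AB26}, which is deduced there from~\cite[Lemma~2.7]{ADL}. Treating it as the dual of Lemma~\ref{cancellation}(1) removes the diagram chases.

Lemma~\ref{cocontinuity} is a formal version of the classical argument that relative left adjoints preserve suitable colimits, a connection noted in~\cite[Remark~2.14]{ADL}. It combines two known principles: left adjoints are cocontinuous~\cite[Proposition~5.1]{Mar97}, and conservative pseudomorphisms detect pseudomorphisms (cf.\ the proof of~\cite[Proposition~4.4]{Bou25}). Asking only which 1-cells invert $\eta$ spares us from identifying the isomorphisms involved; this device appears in~\cite[Lemma~1.7]{AB26}.

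The statement of Lemma~\ref{up} is a special case of~\cite[Proposition~42]{Wal19}, and only its proof is new. The nearest argument we know concerns a single pseudomonad: Walker~\cite[\S3]{Wal18}, following Bunge and Funk~\cite{BF99}, applies $I$ to the isomorphism $\iota_b \circ f \iso If \circ \iota_a$ to show that $f^I$ is $I$-cocontinuous.
\end{remark}

\begin{example}
Theorem~\ref{main}(2) holds, with the same proof, whenever $I$ reflects invertibility of 2-cells. Some such assumption is necessary. On the 2-category of locally small categories, let $R$ be the free finite cocompletion and let $I$ be constant at the terminal category. Then $I$ is lax-idempotent and lifts to $R\Alg$, and every functor is $I$-admissible, whether or not it preserves finite colimits.
\end{example}

\appendix

\section{The multiplication of the composite has a left adjoint}\label{appendix}

To show that no difficulty is concealed in (D2), we construct the adjunction there from the definitions. The argument is standard (cf.~\cite{Koc95,Mar97} and~\cite[Proposition~2.7]{AB26}), and its last step is~\cite[Lemma~2.1.11]{RV22}.

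By its construction~\cite{Mar99}, the pseudomonad $T = IR$ has multiplication $m_x \iso \mu_{Rx} \circ I\gamma$, where $(IRx,\gamma)$ is the lifting of the free $R$-pseudoalgebra on $x$. As for any pseudomonad, $m_x$ and $T\tau_x$ are pseudomorphisms between free $T$-pseudoalgebras, and free pseudoalgebras have the following universal property~\cite{Lac00}: for every object $c$ and $T$-pseudoalgebra $y$, restriction along $\tau_c$ is an equivalence
\begin{equation}\label{free}
T\Alg(Tc,y) \simeq \K(c,y).
\end{equation}

\begin{proposition}\label{string}
For each object $x$, there is an adjunction $T\tau_x \adj m_x$ with invertible unit.
\end{proposition}

\begin{proof}
Put $m = m_x$, $j = T\tau_x$, and $t = \tau_{Tx}$. The pseudomonad structure gives isomorphisms $\varphi \colon 1 \tto mj$ and $j\tau_x \iso t\tau_x$. The reflections $I\gamma \adj I\rho_{Tx}$ and $\mu_{Rx} \adj \iota_{Tx}$ compose to a reflection $m \adj t$, whose unit we call $\nu$. By~\eqref{free}, there is a 2-cell $\varepsilon \colon jm \tto 1$ in $T\Alg$ such that $\varepsilon t$ is the composite
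\[ jmt \iso j \xRightarrow{\nu j} tmj \iso t. \]
Since $m\nu$ is invertible, so is $m\varepsilon t$, and hence so is $m\varepsilon$ by~\eqref{free}. Since $\nu t$ is invertible and $j\tau_x \iso t\tau_x$, the 2-cells $\nu j\tau_x$, $\varepsilon t\tau_x$, and $\varepsilon j\tau_x$ are invertible in turn, and hence so is $\varepsilon j$ by~\eqref{free}.

For $u \colon w \to Tx$ and $v \colon w \to TTx$, consider the functions
\[ (\psi \colon ju \tto v) \longmapsto m\psi \cdot \varphi u, \qquad\qquad (\sigma \colon u \tto mv) \longmapsto \varepsilon v \cdot j\sigma. \]
By the interchange law, their two composites are
\[ \psi \longmapsto \psi \cdot (\varepsilon j \cdot j\varphi)u, \qquad\qquad \sigma \longmapsto (m\varepsilon \cdot \varphi m)v \cdot \sigma. \]
Both are bijections, as the bracketed 2-cells are invertible. Thus $\psi \mapsto m\psi \cdot \varphi u$ is a bijection for all $u$ and $v$, which says that $\varphi$ is the unit of an adjunction $j \adj m$.
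\end{proof}

\end{document}
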